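\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\vep{\varepsilon}
\def\R{\mathbb{R}}
\def\cH{\mathbf{H}}
\def\grad{\nabla}
\def\dimp{\dim_{\operatorname{par}}}
\def\dimh{\dim_{\mathcal{H}}}

\title[The free boundary for the supercooled Stefan problem]{A short proof of the regularity of the free boundary for the supercooled Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engelstein, Kim and Munoz showed that, in the obstacle formulation of the supercooled Stefan problem, the free boundary is the graph of a $C^1$ freezing time whose critical points are the singular points. They also showed that the singular set has parabolic dimension at most $d-1$ outside a jump component, which lies in a smooth graph and is rare in time.

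We give a short proof of these results. The regularity of the freezing time follows from the maximum principle, the Harnack inequality and one Gaussian moment inequality, with no second blow-up and no thin obstacle problem. The structure of the singular set follows from a single frequency computation. That computation also gives a stronger conclusion: if the jump component is nonempty, then an entire connected component of the domain freezes at one instant.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

The freezing of a liquid whose temperature $-\eta$ lies below the freezing point is modelled by the supercooled Stefan problem
\begin{equation}\label{eq:stefan}
\eta_t-\Delta\eta=(\chi_{\{\eta>0\}})_t .
\end{equation}
In the interior of the region that freezes in finite positive time, the potential $w(x,t)=\int_t^\infty\eta(x,\tau)\,d\tau$ solves a parabolic obstacle problem and decreases in time:
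\begin{equation}\label{eq:obstacle}
\begin{cases}
w_t-\Delta w=-\chi_{\{w>0\}},\\
w\geq 0,\\
w_t\leq 0,\quad \{w>0\}=\{w_t<0\}.
\end{cases}
\end{equation}
We refer to \cite{EKM,CKM} for this reduction and for the solutions of \eqref{eq:stefan} to which it applies. The purpose of this paper is to give a short proof of the regularity theory for \eqref{eq:obstacle} developed by Engelstein, Kim and Munoz \cite{EKM}.

Throughout, $\Omega\subset\R^d$ is open and $w$ is a bounded solution to \eqref{eq:obstacle} in $\Omega\times(0,T)$. We call $\{w>0\}$ the \emph{liquid} and $\{w=0\}$ the \emph{ice}, and we set $\eta=-w_t$ in the liquid and $\eta=0$ in the ice. The \emph{freezing time} is
\[
s(x):=\sup\big(\{0\}\cup\{t\in(0,T): w(x,t)>0\}\big),
\]
so that $\{w>0\}=\{t<s(x)\}$. By the classical theory \cite{CPS,Bla}, the free boundary $\partial\{w>0\}$ is a smoothly moving smooth hypersurface outside a closed set $\Sigma$ of \emph{singular} points. At each $(x_0,t_0)\in\Sigma$ there is a unique blow-up profile
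\begin{equation}\label{eq:blowup}
\lim_{r\downarrow0}\frac{w(x_0+rx,t_0+r^2t)}{r^2}=p(x,t)=-mt+\frac12Ax\cdot x,\qquad t\leq 0,
\end{equation}
where $m\in[0,1]$, $A\geq0$ and $\operatorname{tr}A=1-m$. We write $\Sigma_k$ for the set of singular points with $\dim\ker A=k$. In particular, the top stratum $\Sigma_d$ consists of the points with profile $-t$.

The first result of \cite{EKM} bounds the Hausdorff dimension $\dimp$ of $\Sigma$ for the parabolic distance $|x-y|+|t-\tau|^{1/2}$.

\begin{thm}[{\cite[Thm. 1.1]{EKM}}]\label{thm:dim}
One has $\dimp(\Sigma_k)\leq k$ for $0\leq k\leq d$, and hence $\dimp(\Sigma)\leq d$. If $\eta<1$, then $\dimp(\Sigma)\leq d-1$.
\end{thm}

The second says that the singular points are exactly those where the front moves with infinite speed.

\begin{thm}[{\cite[Thm. 1.2]{EKM}}]\label{thm:reg}
The set $D:=\{x\in\Omega:0<s(x)<T\}$ is open, and the free boundary is the graph of $s$ over $D$. Moreover, $s\in C^1(D)$ and
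\[
\Sigma=\{(x,s(x)):x\in D,\ \grad s(x)=0\}.
\]
\end{thm}

The solution $w=(t_0-t)^+$ shows that $\Sigma$ can have dimension $d$. The third result confines this behavior to the \emph{jump component}
\[
\Sigma_d^\infty:=\Big\{(x_0,t_0)\in\Sigma_d:\ \sup_{B_r(x_0)\times(t_0-r^2,t_0]}|w-(t_0-t)|=O(r^k)\ \text{ as $r\downarrow0$, for every }k\Big\}.
\]

\begin{thm}[{\cite[Thm. 1.3]{EKM}}]\label{thm:sigma}
The set $\Sigma_d^\infty$ is closed in $\Omega\times(0,T)$, and
\[
\dimp(\Sigma\setminus\Sigma_d^\infty)\leq d-1.
\]
The times at which $\Sigma_d^\infty$ is nonempty form a set of Hausdorff dimension zero, and $\Sigma_d^\infty\subset\{t=\varphi(x)\}$ for some $\varphi\in C^\infty(\Omega)$. If $\Omega=\R^d$, then either $\Sigma_d^\infty=\emptyset$ or $w\equiv(t_0-t)^+$ for some $t_0$.
\end{thm}

We prove all three theorems. Part of the simplification comes from proving more about the jump component. The following statement appears to be new.

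\begin{thm}\label{thm:jump}
Let $(x_0,t_0)\in\Sigma_d^\infty$, and let $\Omega_0$ be the connected component of $\Omega$ that contains $x_0$. Then $s\equiv t_0$ in $\Omega_0$, and $\Omega_0\times\{t_0\}\subset\Sigma_d^\infty$.
\end{thm}

Thus, when $\Omega$ is connected, either $\dimp(\Sigma)\leq d-1$ or all of $\Omega$ freezes at once. In the second case $w$ need not equal $(t_0-t)^+$, as \cite[Ex. 9.1]{EKM} shows. Theorem \ref{thm:jump} concerns \eqref{eq:obstacle} only, and makes no claim about solutions of \eqref{eq:stefan} in regions where the reduction fails.

\subsection{Main ideas of the proofs}
The proof in \cite{EKM} builds on the analysis of second blow-ups developed for the melting problem by Figalli, Ros-Oton and Serra \cite{FRS} and by Colombo \cite{Col}. The recent works \cite{MR,CCT} on related problems follow the same strategy. Its two hardest parts concern the points with profile $\frac12(x\cdot e)^2$, which we call \emph{planar}, and the top stratum. We replace both.

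Theorems \ref{thm:dim} and \ref{thm:reg} reduce to two facts about a singular point: the speed of the front tends to infinity there, and an almost parabolic region below the point contains no ice. At non-planar points both follow from a barrier argument, which is a variant of \cite[Lem. 4.15]{EKM}.

Planar points are ruled out in \cite{EKM} by passing to the parabolic thin obstacle problem and excluding each possible frequency. This relies on a frequency gap from \cite{Col} and on classifications of the homogeneous solutions of degrees two and three. We do not rule these points out. Instead, we prove the two facts for them directly, by comparing the thickness of the ice with its speed. Let $M(r)$ be the size of $\eta$ at scale $r$. Testing the equation against a second derivative of the Gaussian shows that $1-\partial_{ee}w$ is $O(M(r))$ on average. The integral of this quantity across the ice is a caloric function. The Harnack inequality therefore turns the average bound into the pointwise statement that the ice has thickness $O(rM(r))$. On the other hand, any ice thickens by $crM(r)$ during a time of order $r^2$. Hence ice that is present near the point at time $-r^2$ would be too thick at a smaller scale.

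The top stratum is divided in \cite{EKM} according to the frequency. Frequency two is treated by a porosity argument. Higher frequencies are treated by a Campanato iteration, Taylor expansions, \L ojasiewicz inequalities and a Reifenberg-type theorem, and infinite frequency by Whitney extension. We treat all frequencies together. The error made by localizing the frequency formula is of size $e^{-c/r^2}$. If the frequency is not truncated at a power of $r$, one finds that $w+t$ is either doubling or of size $e^{-c/|t|}$ in a fixed ball. The first case gives dimension $d-1$ by Federer's argument, and the second gives Theorem \ref{thm:jump}.

Several ingredients are borrowed. Lemma \ref{lem:comparison} is Caffarelli's comparison argument (see \cite{Caf98}). Lemmas \ref{lem:basic} and \ref{lem:cone} are essentially \cite[Lem. 3.2, Prop. 3.3]{EKM}, and we reprove them. The absorption argument in Lemma \ref{lem:carleson} is in the spirit of \cite{DS}, and Proposition \ref{prop:planar speed} improves a cone of monotonicity as in \cite{Caf87}. Lemma \ref{lem:moment} can be viewed as a linear substitute for the inequality on second blow-ups that is derived from Monneau's formula in \cite{FS,FRS,EKM}. The identities in Proposition \ref{prop:frequency} are those of Poon, Weiss and Monneau \cite{Poon,Weiss,Mon}, as combined in \cite{FRS,EKM}. Applying them at neighboring singular points in order to reduce the dimension is an idea of Figalli and Serra \cite{FS}. Finally, Theorem \ref{thm:jump} is an analogue of space-like unique continuation for linear equations \cite{EF,AV}. Here, however, the available inequality $|(\Delta-\partial_t)(w+t)|\leq|w+t|/|t|$ is critical for the scaling, and we use the sign of the nonlinearity.

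The only free boundary result that we assume is the classical Theorem \ref{thm:classical}, which is also the starting point of \cite{EKM}. We do not recover the auxiliary results of \cite{EKM} that our argument bypasses, such as the absence of planar points or the Taylor expansions in $\Sigma_d$.

\subsection{Outline of the paper}
Section \ref{sec:prelim} lists the classical facts that we use, and Section \ref{sec:estimates} contains the comparison estimates. In Section \ref{sec:singular} we estimate the speed and the position of the front near a singular point. Theorems \ref{thm:dim} and \ref{thm:reg} are deduced in Section \ref{sec:regularity}. Section \ref{sec:top} treats the top stratum and proves Theorems \ref{thm:sigma} and \ref{thm:jump}.

\section{Preliminary facts}\label{sec:prelim}

\subsection*{Notation}
For $X=(x,t)$ we write
\[
Q_r^-(X):=B_r(x)\times(t-r^2,t],\qquad Q_r(X):=B_r(x)\times(t-r^2,t+r^2),
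\]
and we omit $X$ when it is the origin. We set $\pi_x(x,t):=x$ and
\[
\cH:=\Delta-\partial_t,\qquad \chi:=\chi_{\{w=0\}},\qquad c_d:=\frac1{2d+1},
\]
so that $\cH w=1-\chi$. A function $F$ is subcaloric if $\cH F\geq0$, and supercaloric if $\cH F\leq0$. The backward heat kernel and the parabolic rescalings are
\[
G(x,t):=(4\pi|t|)^{-d/2}e^{-|x|^2/4|t|}\quad(t<0),\qquad w_r(x,t):=r^{-2}w(rx,r^2t),\qquad \eta_r(x,t):=\eta(rx,r^2t).
\]
We fix $\zeta\in C_c^\infty(B_2)$ with $0\leq\zeta\leq1$ and $\zeta\equiv1$ in $B_1$.

We say that $w$ is \emph{normalized} at a free boundary point if, after a translation and a rescaling, that point is the origin and $\overline{Q_3}$ lies in the domain of $w$. The constants $c,C>0$ may depend on $w$ and on the point, but never on the scale $r$.

\subsection{The parabolic obstacle problem}
The following theorem is due to Caffarelli, Petrosyan and Shahgholian \cite[Sec. 4, Thms. 14.1 and 15.1]{CPS} and, for the uniqueness of the profile, to Blanchet \cite{Bla}; see also \cite{Caf77,LM}. We use it in the form recalled in \cite[Sec. 2.1]{EKM}.

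\begin{thm}\label{thm:classical}
The derivatives $D^2w$ and $w_t$ are locally bounded, and each free boundary point is of exactly one of the following two types.
\begin{itemize}
\item[(i)] It is \emph{regular}: near it, after a rotation in space, $\{w>0\}=\{x_d>g(x',t)\}$ for some $g\in C^\infty$.
\item[(ii)] It is \emph{singular}: \eqref{eq:blowup} holds locally uniformly in $\R^d\times(-\infty,0]$.
\end{itemize}
\end{thm}

In particular, $\grad w$ is continuous and vanishes in the ice. If $w$ is normalized, then $w\leq C(|x|^2+|t|)$ in $Q_3$. If the origin is also singular, then $\grad w_r\to\grad p$ locally uniformly in $\R^d\times(-\infty,0]$. Moreover, each compact subset of $\{p>0,\ t\leq0\}$ lies in $\{w_r>0\}$ for small $r$, and $\eta_r\to m$ uniformly on it by interior estimates.

The functions $\eta$ and $\partial_ew$ are caloric in the liquid. Since the ice grows in time, $\cH\eta=\partial_t\chi\geq0$ in the sense of distributions, so $\eta$ is subcaloric in the whole domain.

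\subsection{Linear and measure-theoretic tools}
We use the following standard facts about the heat equation; see \cite{Lie}.
\begin{itemize}
\item \emph{Harnack inequality.} Let $V\subset\R^d$ be open and connected, let $K\subset V$ be compact, and let $t_0<t_1\leq t_2<t_3\leq t_4$. Every caloric $F\geq0$ in $V\times(t_0,t_4]$ satisfies $\sup_{K\times[t_1,t_2]}F\leq C\inf_{K\times[t_3,t_4]}F$, with $C$ independent of $F$.
\item \emph{Local maximum principle.} A bounded subcaloric $F\geq0$ satisfies $\operatorname{ess\,sup}_{Q_r^-}F\leq C(d)\fint_{Q_{2r}^-}F$.
\item \emph{Weak Harnack inequality.} A bounded supercaloric function that is positive a.e. has positive essential infimum on compact sets.
\end{itemize}
We also use the density theorem for the Hausdorff content \cite[2.10.19(2)]{Fed}: if $S\subset\R^d$ and $\mathcal H^\beta(S)>0$, then some $x_0\in S$ satisfies
\begin{equation}\label{eq:density}
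\limsup_{r\downarrow0}\,r^{-\beta}\,\mathcal H^\beta_\infty\big(S\cap\overline{B_r}(x_0)\big)>0.
\end{equation}

\section{A priori estimates and the speed of the free boundary}\label{sec:estimates}

All the estimates in this section come from one comparison argument.

\begin{lem}[Comparison]\label{lem:comparison}
Let $w(X_1)>0$, and let $\overline{Q_r^-(X_1)}$ lie in the domain of $w$. Let $F$ be continuous and supercaloric in $\{w>0\}\cap Q_r^-(X_1)$, with $\liminf F\geq0$ at the free boundary. If $F\geq w-c_dr^2$ in $\{w>0\}\cap Q_r^-(X_1)$, then $F(X_1)\geq w(X_1)$.
\end{lem}

\begin{proof}
Write $X_1=(x_1,t_1)$. The function $F-w+c_d(|x-x_1|^2+t_1-t)$ is supercaloric in $\{w>0\}\cap Q_r^-(X_1)$. Its lower limit is nonnegative at the free boundary, and also at the side and the bottom of the cylinder. By the maximum principle, it is nonnegative at $X_1$.
\end{proof}

The first application bounds the gradient and the negative part of the Hessian by the temperature.

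\begin{lem}\label{lem:basic}
For every compact $K\subset\Omega\times(0,T)$ there is $C>0$ such that
\[
|\grad w|\leq C\eta\quad\text{and}\quad D^2w\geq-C\eta\,\mathrm{Id}\qquad\text{in }K\cap\{w>0\}.
\]
\end{lem}

\begin{proof}
Fix $r>0$ and a compact $K'\subset\Omega\times(0,T)$ that contains $Q_r^-(X)$ for all $X\in K$. For a unit vector $e$ and small $h>0$, let $f$ be either of the functions
\[
-\partial_ew,\qquad h^{-2}\big(w(x+he,t)+w(x-he,t)-2w(x,t)\big).
\]
Then $f$ is continuous, nonnegative in the ice, and supercaloric in the liquid. It is bounded in $K'$ uniformly in $e$ and $h$, so we may fix $\vep>0$ with $\vep|f|\leq c_dr^2/2$ there.

Since $\eta$ is continuous and positive on the compact set $K'\cap\{w\geq c_dr^2/2\}$, there is $B>0$ with $B\eta\geq w-c_dr^2/2$ in $K'$. Lemma \ref{lem:comparison} now applies to $F=B\eta+\vep f$ and gives $F\geq0$ in $K\cap\{w>0\}$. We conclude by letting $h\downarrow0$.
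\end{proof}

A lower bound for $\eta/|\grad w|$ is a lower bound for the speed of the front, in the following sense.

\begin{lem}\label{lem:cone}
Let $X_0=(x_0,t_0)$ be a free boundary point, and suppose that $\eta\geq\kappa|\grad w|$ in $Q_r(X_0)\subset\Omega\times(0,T)$, where $\kappa>0$. Then
\[
|s(x)-t_0|\leq\kappa^{-1}|x-x_0|\qquad\text{for }|x-x_0|<\min(r,\kappa r^2).
\]
\end{lem}

\begin{proof}
If $|v|\leq\kappa$, then $w_t+v\cdot\grad w\leq0$ in the liquid. Hence $w$ is nonincreasing along the segments in $Q_r(X_0)$ with direction $(v,1)$. Since $w(X_0)=0$, the points of $Q_r(X_0)$ with $t-t_0\geq\kappa^{-1}|x-x_0|$ are ice. Since $X_0$ is a limit of liquid points, those with $t_0-t>\kappa^{-1}|x-x_0|$ are liquid.
\end{proof}

If $x_0\in D=\{0<s<T\}$, then $(x_0,s(x_0))$ is a free boundary point. Lemmas \ref{lem:basic} and \ref{lem:cone} therefore show that
\begin{equation}\label{eq:lipschitz}
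D\text{ is open},\qquad s\text{ is locally Lipschitz in }D,\qquad \partial\{w>0\}=\{(x,s(x)):x\in D\}.
\end{equation}

When $w$ is normalized, we denote by $\kappa(r)\in(0,\infty]$ the supremum of the constants $\kappa$ such that $\eta\geq\kappa|\grad w|$ in $Q_r$. This is a nonincreasing function of $r$. Note that
\begin{equation}\label{eq:kappa scaling}
\kappa(\rho r)\geq\kappa\iff\eta_r\geq\kappa r|\grad w_r|\ \text{ in }Q_\rho.
\end{equation}
The next lemma bounds $\kappa$ from below using only values of $\eta$ in the past and away from the ice.

\begin{lem}[Propagation to the free boundary]\label{lem:spread}
Let $w$ be normalized. There is $\delta>0$, and for each $R\geq2$ there is $c>0$, such that the following holds for $r\leq1/R$. Let $F\geq0$ be caloric in $Q_{2R}\cap\{w_r>0\}$, let $\beta>0$, and suppose that
\[
F(x,-R^2)\geq\beta\qquad\text{whenever }x\in B_1\text{ and }w_r(x,-R^2)\geq\delta.
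\]
Then $F\geq c\beta|\grad w_r|$ in $Q_{1/2}\cap\{w_r>0\}$.
\end{lem}

\begin{proof}
The functions $w_r$, $\grad w_r$ and $D^2w_r$ are bounded in $Q_2$, uniformly in $r$. Since $w_r\geq0$, Taylor's formula gives $|\grad w_r|\leq C\sqrt{w_r}$ in $Q_1$. Choose $\delta$ so that $w_r+|\grad w_r|\leq c_d/4$ in $Q_1\cap\{w_r<\delta\}$.

Let $(x,t)\in Q_1$ satisfy $w_r(x,t)\geq\delta$. By the gradient bound and the monotonicity in time, $w_r>0$ in a cylinder $B_{c\delta}(x)\times(-4R^2,t]$, and $w_r(x,-R^2)\geq\delta$. The Harnack inequality in this cylinder gives $F(x,t)\geq c\beta$. Thus, for a large constant $B$ and every unit vector $e$,
\[
B\beta^{-1}F-\partial_ew_r\geq w_r-c_d/4\qquad\text{in }Q_1\cap\{w_r>0\}.
\]
Lemma \ref{lem:comparison}, applied in cylinders of radius $1/2$, shows that the left-hand side is nonnegative in $Q_{1/2}\cap\{w_r>0\}$.
\end{proof}

\section{Infinite speed and cleaning at singular points}\label{sec:singular}

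In this section $w$ is normalized at a singular point with profile $p$. Our goal is to prove that
\begin{gather}
\kappa(r)\to\infty\quad\text{as }r\downarrow0,\label{eq:goal speed}\\
s(x)\geq-|x|^\alpha\quad\text{near }x=0,\text{ for each }\alpha\in(1,2).\label{eq:goal clean}
\end{gather}

\subsection{Non-planar points}
If $p$ is not planar, its zero set in $\{t<0\}$ is too small to affect the temperature.

\begin{prop}\label{prop:nonplanar}
Suppose that $p$ is not of the form $\frac12(x\cdot e)^2$. Then, for every $\vep\in(0,1)$, one has $\kappa(r)\geq r^{\vep-1}$ for all small $r$. Consequently, \eqref{eq:goal speed} and \eqref{eq:goal clean} hold.
\end{prop}

\begin{proof}
If $m>0$, then $\eta_r\to m$ uniformly on $B_1\times\{-4\}$. Lemma \ref{lem:spread} with $F=\eta_r$ and $R=2$, together with \eqref{eq:kappa scaling}, gives $\kappa(r/2)\geq c/r$.

If $m=0$, then $A$ has rank at least two. We may assume that $p\geq c|y|^2$, where $y:=(x_{d-1},x_d)$. Let $b(r):=\eta(re_d,-r^2)$. For small $r$, the Harnack inequality gives $\eta_r\geq c_1b(r)$ on $B_{1/2}(e_d)\times\{-1/2\}$, with $c_1\in(0,1)$. Let $\psi$ be caloric in $B_2\times(-1/2,0]$, with zero lateral values and with a fixed nonzero initial value in $C_c^\infty(B_{1/2}(e_d);[0,c_1])$. Then $0\leq\psi\leq1$, and $\psi\geq2c_0$ in $Q_{1/2}^-$ for some $c_0>0$.

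Given $\sigma\in(0,1)$, the region $\{x\in B_2:|y|>\sigma\}\times(-1/2,0]$ is liquid for $w_r$ when $r$ is small. The function $\log|y|$ is harmonic there, so the maximum principle gives
\[
\frac{\eta_r}{b(r)}\geq\psi-\frac{\log(2/|y|)}{\log(2/\sigma)}\qquad\text{in this region}.
\]
Fix $\lambda\in(0,1/2)$ with $\lambda^{\vep/2}\leq c_0$, and then $\sigma<\lambda$ with $\log(2/\lambda)\leq c_0\log(2/\sigma)$. Evaluating at $(\lambda e_d,-\lambda^2)$, we get $b(\lambda r)\geq\lambda^{\vep/2}b(r)$ for all small $r$. By iteration, $b(r)\geq cr^{\vep/2}$.

Let $\delta$ be as in Lemma \ref{lem:spread}. Since $\R^d\setminus\ker A$ is connected, the Harnack inequality gives $\eta_r(x,-4)\geq cb(3r)$ for all $x\in B_1$ with $p(x)\geq\delta/2$. For small $r$, this includes all $x\in B_1$ with $w_r(x,-4)\geq\delta$. Lemma \ref{lem:spread} then yields $\kappa(r/2)\geq cr^{\vep/2-1}$, which proves the first claim.

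Finally, Lemma \ref{lem:cone} with $\kappa=r^{\vep-1}$ gives $|s(x)|\leq r^2$ for $|x|<r^{1+\vep}$. That is, $|s(x)|\leq|x|^{2/(1+\vep)}$ near the origin.
\end{proof}

\subsection{Planar points}
We now assume that $p=\frac12x_d^2$. We write $x=(x',x_d)$, and $\Delta'$ for the Laplacian in $x'$. By \eqref{eq:blowup}, $x_d^2=o(|x|^2+|t|)$ in the ice for $t\leq0$. After a rescaling we may therefore assume that
\begin{equation}\label{eq:ice cone}
d\,x_d^2\leq|x'|^2+2|t|\qquad\text{in }\{w=0\}\cap Q_3^-.
\end{equation}
In the liquid, the equation reads $1-\partial_{dd}w=\Delta'w+\eta$. Thus Lemma \ref{lem:basic} provides $K>0$ such that, in $Q_3$,
\begin{equation}\label{eq:semiconvex}
\Delta'w\geq-K\eta,\qquad 1-\partial_{dd}w\geq\chi-K\eta.
\end{equation}
At each fixed time, the first inequality holds almost everywhere in space. The second holds almost everywhere on each line parallel to $e_d$, since $\partial_dw$ is Lipschitz in $x$ and vanishes in the ice.

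We measure the temperature at scale $r$ by
\[
M(r):=\sup_{Q_r^-}\eta,\qquad b(r):=\max\{\eta(re_d,-r^2),\,\eta(-re_d,-r^2)\},
\]
and we first check that these two quantities are comparable.

\begin{lem}[Carleson estimate]\label{lem:carleson}
For all small $r$, one has $cr\leq b(r)\leq M(r)\leq M(2r)\leq Cb(r)$. Moreover, $M(r)\to0$ as $r\downarrow0$.
\end{lem}

\begin{proof}
The bound $b(r)\geq cr$ follows from Lemma \ref{lem:basic}, because $|\grad w_r(e_d,-1)|\to1$. For small $r$, the Harnack inequality on each side of $\{x_d=0\}$ gives $b(2r)\leq C_0b(r)$, with $C_0=C_0(d)$. Given $\delta\in(0,1/2)$, it also gives, for $r$ small depending on $\delta$,
\[
\eta\leq C_\delta\,b(\delta r)\qquad\text{in }Q_{2r}^-\cap\{|x_d|\geq\delta r,\ t\leq-\delta r^2\}.
\]
The rest of $Q_{2r}^-$ has measure at most $C(d)\delta|Q_{2r}^-|$. Since $\eta$ is subcaloric, the local maximum principle yields
\[
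M(r)\leq C_\delta'\,b(\delta r)+C_1\delta M(2r),\qquad C_1=C_1(d).
\]
Fix $\delta$ with $C_0C_1\delta\leq1/2$. Then $\Theta(r):=M(r)/b(\delta r)$ satisfies $\Theta(r)\leq C_\delta'+\frac12\Theta(2r)$ for small $r$, so it is bounded as $r\downarrow0$. Hence $M(2r)\leq M(r/\delta)\leq Cb(r)$. Finally, $b(r)\to0$ because $m=0$.
\end{proof}

The next lemma is the key estimate at planar points. It rests on a test function that has a sign in the ice.

\begin{lem}[Gaussian moment inequality]\label{lem:moment}
For all small $r$,
\[
\int_{B_3}|1-\partial_{dd}w_r(x,-1)|\,dx\leq CM(r).
\]
\end{lem}

\begin{proof}
Let $L:=\partial_{dd}-\frac1d\Delta'$. By \eqref{eq:ice cone},
\[
LG=\frac{d\,x_d^2-|x'|^2-2|t|}{4d\,t^2}\,G\leq0\qquad\text{in the ice}.
\]
For $t\in(-1,0)$, set $I(t):=\int\zeta w\,LG\,dx$. Since $(\partial_t+\Delta)LG=0$, we have
\[
I'(t)=-\int\cH(\zeta w)\,LG=\int\zeta\chi\,LG-\int G\,L\zeta-\int(2\grad\zeta\cdot\grad w+w\Delta\zeta)\,LG\leq C.
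\]
Indeed, the first term is nonpositive, and the others only involve the region $|x|\geq1$, where $G$ and $LG$ are $O(|t|)$. By scaling and dominated convergence,
\[
I(-r^2)=\int\zeta(rx)\,w_r(x,-1)\,LG(x,-1)\,dx\longrightarrow\int p\,LG(x,-1)\,dx=Lp=1.
\]
It follows that $I(t)\geq1-C|t|$. Integrating by parts, we obtain $\int\zeta\,(Lw)\,G\geq\int\zeta G-C|t|$, that is,
\[
\int\zeta(1-\partial_{dd}w)\,G\leq C|t|-\frac1d\int\zeta\,(\Delta'w)\,G.
\]
The two inequalities in \eqref{eq:semiconvex} now give
\[
\int\zeta\,|1-\partial_{dd}w|\,G\leq C|t|+C\int\zeta\eta\,G.
\]
Take $t=-r^2$. By Lemma \ref{lem:carleson}, $r^2\leq CM(r)$ and $M$ is doubling. In particular, there is $n$ such that $\eta(x,-r^2)\leq C(1+|x|/r)^nM(r)$ in $B_2$. The right-hand side is therefore at most $CM(r)$. Since $G(x,-r^2)\geq cr^{-d}$ in $B_{3r}$, the lemma follows.
\end{proof}

The Harnack inequality converts this average bound into a bound on every vertical line.

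\begin{lem}[Thickness of the ice]\label{lem:thickness}
For all small $r$ and all $|x'|\leq r$,
\[
\big|\{x_d\in(-2r,2r):w(x',x_d,-2r^2)=0\}\big|\leq CrM(r).
\]
\end{lem}

\begin{proof}
Let $V:=1-\partial_{dd}w_r+KM(4r)$. By \eqref{eq:semiconvex}, $V\geq\chi_{\{w_r=0\}}$ in $Q_4^-$. For $|x'|<2$, $|x_d|<1$ and $t\in(-3,0]$, define
\[
g(x,t):=\int_{-2}^2V(x+ye_d,t)\,dy=4+4KM(4r)-\partial_dw_r(x+2e_d,t)+\partial_dw_r(x-2e_d,t).
\]
The first expression shows that $g\geq0$. The second shows that $g$ is caloric, because the points $(x\pm2e_d,t)$ are liquid for small $r$. For $|x'|\leq1$, the Harnack inequality and Lemmas \ref{lem:carleson} and \ref{lem:moment} give
\[
\big|\{y\in(-2,2):w_r(x',y,-2)=0\}\big|\leq g(x',0,-2)\leq C\int_{B_{1/2}}g(\cdot,-1)\leq C\int_{B_3}V(\cdot,-1)\leq CM(r).\qedhere
\]
\end{proof}

We now compare the thickness with the speed, and obtain \eqref{eq:goal clean}.

\begin{prop}[Quadratic cleaning]\label{prop:planar clean}
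There is $C>0$ such that $s(x)\geq-C|x|^2$ near $x=0$.
\end{prop}

\begin{proof}
Fix a small $r$. After a reflection in $x_d$ if necessary, $\eta_r(2e_d,-4)=b(2r)\geq cM(r)$. By the Harnack inequality, $\eta_r\geq cM(r)$ in $Q_1^-\cap\{x_d\geq c_d/16\}$. In the rest of $Q_1^-$ we have
\[
w_r+\partial_dw_r=\tfrac12x_d^2+x_d+o(1)\leq c_d/4.
\]
Hence there is $c_1>0$, independent of $r$, such that $\nu:=c_1M(r)$ satisfies
\[
\nu^{-1}\eta_r-\partial_dw_r\geq w_r-c_d/4\qquad\text{in }Q_1^-\cap\{w_r>0\}.
\]
By Lemma \ref{lem:comparison}, $\eta_r\geq\nu\,\partial_dw_r$ in $Q_{1/2}^-$. Thus $w_r$ is nonincreasing in $Q_{1/2}^-$ along the directions $(ve_d,1)$ with $0\leq v\leq\nu$.

Let $\lambda\in(0,1/8)$, and let $r$ be so small that $\nu\leq\lambda$. Suppose that $w_r(x,-1/8)=0$ for some $|x|\leq\lambda$. Then the segment $\{x+ye_d:0\leq y\leq\nu/16\}$ is ice at time $-1/16$, and hence also at the later time $-2\lambda^2$. It lies in $\{|x'|\leq\lambda,\ |x_d|<2\lambda\}$, so Lemma \ref{lem:thickness} at scale $\lambda r$ gives
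\[
\frac{c_1}{16}M(r)\leq C\lambda M(\lambda r)\leq C\lambda M(r),
\]
with $C$ independent of $\lambda$. This is a contradiction once $\lambda$ is fixed small enough. We conclude that $s>-r^2/8$ on $\overline{B_{\lambda r}}$ for all small $r$.
\end{proof}

The liquid region just found connects the two sides of the ice. This forces the speed to diverge.

\begin{prop}[Infinite speed]\label{prop:planar speed}
One has $\kappa(r)\to\infty$ as $r\downarrow0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:planar clean}, there is $R\geq2$ such that $w_r>0$ in $B_2\times(-4R^2,1-R^2)$ for all small $r$. Let $\kappa:=\kappa(2Rr)$, which is positive and finite. For a unit vector $e$, the function
\[
F:=\eta_r-\kappa r\,\partial_ew_r\geq\kappa r\,(|\grad w_r|-\partial_ew_r)\geq0
\]
is caloric in $Q_{2R}\cap\{w_r>0\}$. At one of the two points $(\pm e_d,-2R^2)$ we have $\partial_ep\leq0$ and $|\grad p|=1$, so $F\geq\kappa r/2$ there for small $r$. The Harnack inequality gives $F\geq c\kappa r$ on $B_1\times\{-R^2\}$. By Lemma \ref{lem:spread},
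\[
\eta_r\geq\kappa r\,(\partial_ew_r+c'|\grad w_r|)\qquad\text{in }Q_{1/2},
\]
where $c'>0$ is independent of $e$ and $r$. Taking the supremum over $e$ and recalling \eqref{eq:kappa scaling}, we get $\kappa(r/2)\geq(1+c')\kappa(2Rr)$ for all small $r$. Since $\kappa$ is monotone, the claim follows.
\end{proof}

\section{Regularity of the freezing time and parabolic dimension}\label{sec:regularity}

We now know that \eqref{eq:goal speed} and \eqref{eq:goal clean} hold at every singular point. The first of these gives the regularity of $s$.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Recall \eqref{eq:lipschitz}. Near a regular point we have $s(x',g(x',t))=t$, with $g$ as in Theorem \ref{thm:classical}. Since $s$ is Lipschitz, $\partial_tg\neq0$. By the implicit function theorem, $s$ is smooth there and $\grad s\neq0$.

At a singular point $X_0=(x_0,t_0)$, Lemma \ref{lem:cone} and \eqref{eq:goal speed} show that $s$ is differentiable with $\grad s(x_0)=0$. Thus $s$ is differentiable everywhere in $D$. Normalize at $X_0$ and fix a small $r$. For $x$ close to $0$, the point $(x,s(x))$ lies in $Q_r$. Lemma \ref{lem:cone}, applied in a small cylinder around this point, gives $|\grad s(x)|\leq1/\kappa(r)$. By \eqref{eq:goal speed}, $\grad s$ is continuous at $0$.
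\end{proof}

The cleaning property \eqref{eq:goal clean} reduces parabolic dimension bounds to spatial ones. The next lemma is well known in this form; compare \cite[Lem. 8.9]{FRS} and \cite[Thm. 1.9]{LM}. We include the proof.

\begin{lem}\label{lem:projection}
For every $S\subset\Sigma$, one has $\dimp(S)\leq\dimh(\pi_xS)$. Moreover, $\dimh(\pi_x\Sigma_k)\leq k$.
\end{lem}

\begin{proof}
Fix $\alpha\in(1,2)$. By \eqref{eq:goal clean}, $\pi_xS$ is the union over $j\in\mathbb N$ of the sets
\[
S_j:=\{x_0\in\pi_xS:\ s(x)\geq s(x_0)-|x-x_0|^\alpha\ \text{ in }B_{1/j}(x_0)\subset\Omega\}.
\]
Any two points of $S_j$ at distance less than $1/j$ satisfy $|s(x)-s(y)|\leq|x-y|^\alpha$. Thus $x\mapsto(x,s(x))$ is locally $\frac\alpha2$-H\"older on $S_j$ for the parabolic distance, and $\dimp(S)\leq\frac2\alpha\dimh(\pi_xS)$. Letting $\alpha\uparrow2$ proves the first claim.

For a $k$-dimensional subspace $P\subset\R^d$, let $\mathcal C_P:=\{z\neq0:\operatorname{dist}(z,P)\geq|z|/2\}$. Let $S_{P,j}$ be the set of $x_0\in\pi_x\Sigma$ such that $w(x_0+z,s(x_0))>0$ for all $z\in\mathcal C_P\cap B_{1/j}$. By \eqref{eq:blowup}, these sets cover $\pi_x\Sigma_k$ as $j$ ranges over $\mathbb N$ and $P$ over a countable dense family of subspaces. If $x_0,x_1\in S_{P,j}$ and $s(x_1)\leq s(x_0)$, then $w(x_1,s(x_0))=0$, so $x_1-x_0\notin\mathcal C_P\cap B_{1/j}$. Hence the orthogonal projection onto $P$ is locally bi-Lipschitz on $S_{P,j}$, and $\dimh(S_{P,j})\leq k$.
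\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Lemma \ref{lem:projection} gives $\dimp(\Sigma_k)\leq k$. If $\eta<1$, then $1-\eta$ is positive and supercaloric. By the weak Harnack inequality, each singular point has a neighborhood in which $\eta\leq1-c$ a.e., for some $c>0$. Then $m\leq1-c$ in \eqref{eq:blowup}, so $\Sigma_d=\emptyset$.
\end{proof}

\section{The top stratum}\label{sec:top}

Let $w$ be normalized at a point of $\Sigma_d$. For $t\leq0$ and $0<r\leq1$, we set
\[
u:=w+t,\qquad U:=\zeta u,\qquad h(r):=\Big(\int U(x,-r^2)^2\,G(x,-r^2)\,dx\Big)^{1/2}.
\]
Note that $\cH u=-\chi$, and that $u=t$ in the ice. By \eqref{eq:blowup} and dominated convergence, $h(r)=o(r^2)$.

\subsection{The frequency alternative}
We first record that $h$ controls $u$ pointwise.

\begin{lem}\label{lem:pointwise}
For $r\leq1/2$, $|x|\leq1/2$ and $-r^2\leq t\leq0$,
\[
|u(x,t)|\leq Ce^{|x|^2/(16r^2)}\,h(2r)+Ce^{-c/r^2}.
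\]
\end{lem}

\begin{proof}
For $t<0$ we have $\operatorname{sgn}(u)\,\cH u=\chi\geq0$. Kato's inequality therefore gives $\cH|U|\geq-C\chi_{\{|x|\geq1\}}$, and Duhamel's formula yields
\[
|u(x,t)|\leq\int|U(y,-4r^2)|\,G(x-y,-4r^2-t)\,dy+Ce^{-c/r^2}.
\]
We conclude by the Cauchy--Schwarz inequality, since
\[
\int\frac{G(x-y,-4r^2-t)^2}{G(y,-4r^2)}\,dy\leq\frac C{r^d}\int\exp\Big(\frac{|y|^2-2|x-y|^2}{16r^2}\Big)dy=C'e^{|x|^2/(8r^2)}.\qedhere
\]
\end{proof}

The next proposition is the only place where a frequency function appears.

\begin{prop}[Doubling or Gaussian decay]\label{prop:frequency}
For $0<\rho\leq r\leq1$,
\begin{equation}\label{eq:monneau}
\rho^{-4}h(\rho)^2\leq r^{-4}h(r)^2+Ce^{-1/(5r^2)},
\end{equation}
where $C$ depends only on $d$ and on a bound for $|D^2w|+|w_t|$ in $Q_2^-$. Moreover, one of the following holds.
\begin{itemize}
\item[(i)] There is $C>0$ such that $h(r)\leq Ce^{-1/(200r^2)}$ for all $r\in(0,1]$.
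\item[(ii)] There are $n>0$ and $r_0\in(0,1)$ such that $0<h(r)\leq(r/\rho)^nh(\rho)$ for $0<\rho\leq r\leq r_0$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the identities.} We pass to the self-similar variables
\[
v(y,\tau):=e^\tau U(e^{-\tau/2}y,-e^{-\tau}),\qquad\tau\geq0.
\]
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the norm of $L^2(\gamma)$, where $d\gamma=G(y,-1)\,dy$. The operator $\mathcal L:=\Delta-\frac y2\cdot\grad$ satisfies $\langle\mathcal Lv_1,v_2\rangle=-\langle\grad v_1,\grad v_2\rangle$, and
\[
v_\tau=\mathcal Lv+v+f,\qquad f(y,\tau):=-(\cH U)(e^{-\tau/2}y,-e^{-\tau}).
\]
In the region $|y|<e^{\tau/2}$, the function $f$ is the indicator of $\{v=-1\}$, and $v_\tau=0$ a.e. on that set. In the region $|y|\geq e^{\tau/2}$, we have $|f|\leq C$ and $|v|+|v_\tau|\leq C|y|^2$. Set
\[
H(\tau):=\|v\|^2,\qquad\omega(\tau):=e^{-e^\tau/5},\qquad\mu(\tau):=\gamma\big(\{|y|<e^{\tau/2}:v=-1\}\big).
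\]
Then $H(\tau)=r^{-4}h(r)^2$ for $r=e^{-\tau/2}$, so $H(\tau)\to0$ as $\tau\to\infty$. For a.e. $\tau$,
\[
0\leq\mu\leq H,\qquad\langle v,f\rangle=-\mu+O(\omega),\qquad\langle v_\tau,f\rangle=O(\omega).
\]
Since $D^2v$ and $v_\tau$ are locally bounded and $v$ has compact support in $y$, the function $\|\grad v\|^2-\|v\|^2$ is locally Lipschitz in $\tau$. Its derivative is
\[
-2\langle v_\tau,\mathcal Lv+v\rangle=-2\|v_\tau\|^2+O(\omega).
\]
Define $E:=\|\grad v\|^2-\|v\|^2+C_0\omega$. As $\omega'\leq-\omega/5$, we can choose $C_0$ so that
\begin{equation}\label{eq:identities}
E'\leq-2\|v_\tau\|^2,\qquad H'=2\langle v,v_\tau\rangle=-2E-2\mu+O(\omega).
\end{equation}
Thus $E$ is nonincreasing. Since $E\geq-H\to0$, we get $E\geq0$. It follows that $H'\leq C\omega$, and \eqref{eq:monneau} follows by integration.

\emph{Step 2: the frequency.} Consider large times $\tau$ at which $H\geq\omega^{1/2}$, and set
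\[
N:=\frac EH,\qquad a:=-\frac{H'}{2H}.
\]
By \eqref{eq:identities} and $0\leq\mu\leq H$,
\begin{equation}\label{eq:a and N}
N-C\omega^{1/2}\leq a\leq N+2.
\end{equation}
The Cauchy--Schwarz inequality gives $\|v_\tau\|^2\geq a^2H$, so $N'\leq2a(N-a)$. This product is positive only if $0<a<N$. Hence, by \eqref{eq:a and N},
\begin{equation}\label{eq:N monotone}
N'\leq C\omega^{1/2}N.
\end{equation}

\emph{Step 3: the alternative.} If $He^{e^\tau/100}$ is bounded, then (i) holds. Otherwise, there are arbitrarily large times $\tau_1$ at which \eqref{eq:identities} holds and this function is larger than $1$ and has positive derivative. At such a time,
\[
H>\omega^{1/2},\qquad a\leq e^{\tau_1}/200,\qquad N\leq e^{\tau_1}/100,
\]
where the last inequality comes from \eqref{eq:a and N}. Fix $\tau_1$ large. Since $\omega^{1/2}$ is integrable, \eqref{eq:N monotone} shows that $N\leq e^{\tau_1}/50$ on any interval $[\tau_1,\tau_2]$ on which $H\geq\omega^{1/2}$. On such an interval,
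\begin{equation}\label{eq:bootstrap}
-\frac{H'}H=2a\leq\frac{e^{\tau_1}}{25}+4\leq\frac{e^\tau}{10}=-\frac{(\omega^{1/2})'}{\omega^{1/2}}.
\end{equation}
Thus $H/\omega^{1/2}$ is nondecreasing there, and it can never come down to $1$. Consequently, \eqref{eq:bootstrap} holds for a.e. $\tau\geq\tau_1$. In particular, $-H'/H$ is bounded above on $[\tau_1,\infty)$, which is (ii).
\end{proof}

\subsection{Points of infinite order}
The first alternative propagates from the origin to a ball of fixed size.

\begin{prop}\label{prop:jump}
Alternative \textup{(i)} holds if and only if $(0,0)\in\Sigma_d^\infty$. In that case, $B_{1/10}\times\{0\}\subset\Sigma_d^\infty$.
\end{prop}

\begin{proof}
If $(0,0)\in\Sigma_d^\infty$, then $h(r)=O(r^k)$ for every $k$. This excludes (ii), which implies $h(r)\geq cr^n$.

Conversely, assume (i). Then $h(2r)\leq Ce^{-1/(800r^2)}$, whereas $e^{|x|^2/(16r^2)}\leq e^{1/(1600r^2)}$ in $B_{1/10}$. By Lemma \ref{lem:pointwise},
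\[
|w+t|\leq Ce^{-c/r^2}\qquad\text{in }B_{1/10}\times[-r^2,0],\quad r\leq1/2.
\]
For each $x\in B_{1/10}$, it follows that $w(x,0)=0$ and that $w(x,t)>0$ for small $t<0$. Hence $(x,0)$ is a free boundary point, and the same estimate shows that it belongs to $\Sigma_d^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Let $J:=\{x\in\Omega:(x,t_0)\in\Sigma_d^\infty\}$. If $x\in J$ and $\overline{Q_{3\rho}(x,t_0)}\subset\Omega\times(0,T)$, then $B_{\rho/10}(x)\subset J$ by Proposition \ref{prop:jump}. The radius $\rho$ can be chosen locally uniformly in $x\in\Omega$, so $J$ is both open and closed in $\Omega$. Therefore $\Omega_0\subset J$, and $s\equiv t_0$ in $\Omega_0$ by \eqref{eq:lipschitz}.
\end{proof}

\subsection{Points of finite order}
Under the second alternative, the nearby points of $\Sigma_d$ accumulate on the critical set of a nonconstant polynomial.

\begin{prop}\label{prop:finite}
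One has $\dimh\big(\pi_x(\Sigma_d\setminus\Sigma_d^\infty)\big)\leq d-1$.
\end{prop}

\begin{proof}
Let $S:=\pi_x(\Sigma_d\setminus\Sigma_d^\infty)$, and suppose that $\mathcal H^\beta(S)>0$ for some $\beta>d-1$. We normalize at the point of $\Sigma_d\setminus\Sigma_d^\infty$ provided by \eqref{eq:density}. Then there are $c_0>0$ and $r_j\downarrow0$ such that
\begin{equation}\label{eq:content}
\mathcal H^\beta_\infty\big(r_j^{-1}S\cap\overline{B_1}\big)\geq c_0.
\end{equation}

\emph{Step 1: the blow-up.} By Proposition \ref{prop:jump}, alternative (ii) holds. In particular, $h(r)\geq cr^n$ for $r\leq r_0$. We claim that
\begin{equation}\label{eq:growth}
|u(x,t)|\leq C\Big(1+\frac{|x|+|t|^{1/2}}r\Big)^nh(r)\qquad\text{in }Q_3^-,\quad r\leq r_0.
\end{equation}
Indeed, let $R:=r+|x|+|t|^{1/2}$. If $2R\leq r_0$, then Lemma \ref{lem:pointwise} gives $|u|\leq Ch(2R)\leq C(R/r)^nh(r)$. Otherwise, $|u|\leq CR^n\leq C(R/r)^nh(r)$.

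Since $w_r\to-t$, the functions $u_j(x,t):=u(r_jx,r_j^2t)/h(r_j)$ are eventually caloric on each compact subset of $\R^d\times(-\infty,0)$. By \eqref{eq:growth}, a subsequence converges there, locally uniformly, to a caloric function $q$ of polynomial growth. By Liouville's theorem, $q$ is a polynomial. Dominated convergence gives $\int q(\cdot,-1)^2\,d\gamma=1$, so $q\not\equiv0$.

\emph{Step 2: the accumulation points.} Suppose that, along a further subsequence, $X_j=(x_j,t_j)\in\Sigma_d$, $|x_j|\leq r_j$ and $x_j/r_j\to\bar x$. We first show that
\begin{equation}\label{eq:times}
|t_j|\leq Ch(r_j)=o(r_j^2).
\end{equation}
For large $j$ we have $w(x_j,-r_j^2)>0$, so $t_j>-r_j^2$. If $t_j\leq0$, then $t_j=u(X_j)$, and \eqref{eq:times} follows from \eqref{eq:growth}. For the upper bound, \eqref{eq:growth} and the monotonicity in time give $w\leq C_1h(r_j)$ for $|x|\leq2r_j$ and $t\geq0$. Define $\varrho>0$ by $c_d\varrho^2=C_1h(r_j)$, so that $\varrho\leq r_j$ for large $j$. Lemma \ref{lem:comparison} with $F=0$, in the cylinder $Q_\varrho^-(x_j,\varrho^2)$, excludes $w(x_j,\varrho^2)>0$. Hence $t_j\leq\varrho^2$, which completes the proof of \eqref{eq:times}.

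We may thus assume that $t_j/h(r_j)\to\bar t\in\R$. Let $h_j$ be the function $h$ centered at $X_j$, namely
\[
h_j(\rho)^2=\int\zeta(x)^2\big(u(x_j+x,t_j-\rho^2)-t_j\big)^2\,G(x,-\rho^2)\,dx.
\]
For each $\sigma\in(0,1]$, \eqref{eq:growth}, \eqref{eq:times} and dominated convergence give
\[
\frac{h_j(\sigma r_j)^2}{h(r_j)^2}\longrightarrow\Phi(\sigma):=\int\big(q(\bar x+\sigma y,-\sigma^2)-\bar t\,\big)^2\,d\gamma(y).
\]
The inequality \eqref{eq:monneau} holds for $h_j$, with a constant independent of $j$. Its error term is negligible because $h(r_j)\geq cr_j^n$. Therefore $\Phi(\sigma)\leq\sigma^4\Phi(1)$. Letting $\sigma\downarrow0$, we find
\begin{equation}\label{eq:critical}
q(\bar x,0)=\bar t,\qquad\grad q(\bar x,0)=0.
\end{equation}

\emph{Step 3: conclusion.} The choice $X_j=(0,0)$ in \eqref{eq:critical} gives $q(0,0)=0$. A caloric polynomial is determined by its values at $t=0$, so $q(\cdot,0)$ is not constant. Hence $Z:=\{x\in\overline{B_1}:\grad q(x,0)=0\}$ lies in the zero set of a nonzero polynomial, and $\mathcal H^\beta(Z)=0$. Choose an open set $O\supset Z$ with $\mathcal H^\beta_\infty(O)<c_0$. By Step 2, $r_j^{-1}S\cap\overline{B_1}\subset O$ for large $j$. This contradicts \eqref{eq:content}.
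\end{proof}

It remains to collect the conclusions.

\begin{proof}[Proof of Theorem \ref{thm:sigma}]
Lemma \ref{lem:projection} and Proposition \ref{prop:finite} give $\dimp(\Sigma\setminus\Sigma_d^\infty)\leq d-1$. By Theorem \ref{thm:jump},
\[
\Sigma_d^\infty=\bigcup_i\Omega_i\times\{t_i\},
\]
where the $\Omega_i$ are distinct connected components of $\Omega$. This set is closed in $\Omega\times(0,T)$, it involves at most countably many times, and it lies in the graph of a locally constant function $\varphi$ on $\Omega$.

Finally, suppose that $\Omega=\R^d$ and $\Sigma_d^\infty\neq\emptyset$, so that $s\equiv t_0$. Then $u=w+t-t_0$ is bounded and caloric in $\R^d\times(0,t_0)$, and it vanishes continuously at $t=t_0$. For $0<t<t_0$, taking Fourier transforms in $x$ gives $e^{-(t_0-t)|\xi|^2}\,\widehat u(\cdot,t)=0$ in the sense of distributions. Hence $u\equiv0$, and $w\equiv(t_0-t)^+$.
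\end{proof}

\end{document}
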